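\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\algbox}[1]{\begin{center}
  \framebox{\parbox{0.94\textwidth}{\setlength{\parskip}{0.7ex}#1}}
  \end{center}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\x}{\bar{x}}
\newcommand{\hx}{\hat{x}}
\newcommand{\opt}{\mbox{\sc opt}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{Approximating Covering/Packing Integer Programs\\ Below the Harmonic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem
$\min\{c^Tx : x\in\mathbb{Z}_+^n,\ Ax\ge a,\ Bx\le b,\ x\le d\}$
with non-negative data, where each column of $A$ has at most $\alpha$ non-zero
entries. For $\eps\in(0,1]$ we give a randomized polynomial-time algorithm whose
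output satisfies $Ax\ge a$, $x\le d$ and $Bx\le(1+\eps)b+\beta$, where $\beta$
lists the row sums of $B$. Its expected cost is at most
$(1+1/\eps)\rho(\alpha)$ times optimal, where
$\rho(\alpha)=\ln\alpha-\Omega(\ln\ln\ln\alpha)$. Unless P${}={}$NP, the
coefficient $1+1/\eps$ cannot be lowered by more than $2$.

Without packing constraints the ratio is $\rho(\alpha)$. The best ratio known
before was $\ln\alpha+\ln\ln\alpha+O(1)$. The new ratio is smaller than the
harmonic number $H(\alpha)$ by an unbounded amount, and this is new already for
set cover with sets of size at most $\alpha$, with or without costs.
\end{abstract}

\section{Introduction}

This paper concerns the following problem.

\medskip
{\em Given non-negative rational matrices $A$ and $B$, with $n$ columns each,
and non-negative rational vectors $a,b,c,d$, compute
$\opt=\min\{c^Tx : x\in\mathbb{Z}_+^n,\ Ax\ge a,\ Bx\le b,\ x\le d\}$.}
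\medskip

We follow the terminology of Kolliopoulos and Young \cite{KY}. The three kinds
of constraints are the {\em covering}, {\em packing} and {\em multiplicity}
constraints. The {\em dilation} $\alpha$ is the largest number of non-zero
entries in a column of $A$, and $\beta_i=\sum_jB_{ij}$. The problem with no
packing constraints is called {\em CIP}. We assume throughout that the program
is feasible and, without loss of generality, that each $d_j$ is a positive
integer. Our algorithms are randomized. Their stated constraints hold always,
and their approximation ratios refer to the expected cost.

Set cover is the CIP in which $A$ is a $0/1$ matrix and $a$ is all ones. Its
dilation is the size of the largest set. The greedy algorithm has ratio
$H(\alpha)=\ln\alpha+O(1)$ \cite{Johnson,Lovasz,Chvatal}, and the ratio
$\ln\alpha-O(\ln\ln\alpha)$ is NP-hard to achieve \cite{Trevisan}. The known
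improvements on $H(\alpha)$ are bounded. For general costs they tend to zero as
$\alpha$ grows \cite{HL,GLL}, and for unit costs they tend to about $0.64$
\cite{FY}. Gupta, Lee and Li \cite{GLL} ask where in this gap the truth lies.
(Slav\'{\i}k's bound $\ln m-\ln\ln m+\Theta(1)$ for unit costs \cite{Slavik}
is in terms of the number $m$ of elements, which can be arbitrarily larger than
$\alpha$.)

For the general problem, Kolliopoulos and Young find an integer $\hx$ with
\begin{equation}\label{eq:bicriteria}
A\hx\ge a,\qquad \hx\le d,\qquad B\hx\le(1+\eps)b+\beta
\end{equation}
and cost $O(1+\ln(1+\alpha)/\eps^2)\,\opt$.\footnote{This is the bound in the
introduction of \cite{KY} and in the proof of its second main result. The
statement of that result also divides by the width
$W=\min\{a_i/A_{ij}:A_{ij}>0\}$. No gain from the width is possible when
$x\le d$ is enforced: a private variable of cost zero can be added to each row
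of a set cover instance to make $W$ arbitrarily large.}
Substituting the rounding scheme of Chen, Harris and Srinivasan \cite{CHS} into
their reduction improves the ratio to $4\ln(1+\alpha)/\eps+O(1)$. For CIP the
ratio was brought down to $\ln\alpha+O(\ln\ln\alpha)$ in \cite{CHS} and to
$\ln\alpha+\ln\ln\alpha+O(1)$ by Chekuri and Quanrud \cite{CQ}.

\medskip
Our bounds are expressed through the function
\[
\rho(k)=\ln k-\tfrac1{11}\ln\ln\ln k+C\qquad(k\ge16),
\]
where $C$ is a sufficiently large absolute constant, and $\rho(k)=\rho(16)$ for
$k<16$. Our first algorithm rounds any fractional set cover with a loss of at
most $\rho(\alpha)$. Our second algorithm uses the first as a subroutine. It
finds a solution of \eqref{eq:bicriteria} of cost at most
$(1+1/\eps)\rho(\alpha)\,\opt$, and it is a $\rho(\alpha)$-approximation
algorithm for CIP. We also show that, for \eqref{eq:bicriteria}, no coefficient
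of $\ln\alpha$ below $1/\eps-1$ is possible unless P${}={}$NP.
Fig.~\ref{fig:results} compares these results with earlier ones.

The triple logarithm matters only for extremely large $\alpha$. A simplified
version of the second algorithm has ratio $(1+1/\eps)(\ln\alpha+6)$ for
\eqref{eq:bicriteria}, and $\ln\alpha+8$ for CIP, for every $\alpha\ge1$
(Remark~\ref{rem:explicit}).

\begin{figure}[ht]
\centering\small
\begin{tabular}{|l||l|l|}
\hline
{\bf who} & {\bf problem} & {\bf cost approximation ratio}\\ \hline\hline
Chv\'atal \cite{Chvatal} & set cover & $H(\alpha)$\\ \hline
Gupta, Lee \& Li \cite{GLL} & set cover, fixed $\alpha$ &
  $H(\alpha)-\Omega(\ln^2\alpha/\alpha)$\\ \hline
F\"urer \& Yu \cite{FY} & unit-cost set cover &
  $H(\alpha)-0.6402+\Theta(1/\alpha)$\\ \hline
Kolliopoulos \& Young \cite{KY} & CIP & $O(\ln(1+\alpha))$\\ \hline
Chen, Harris \& Srinivasan \cite{CHS} & CIP &
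  $\ln\alpha+O(\ln\ln\alpha)$\\ \hline
Chekuri \& Quanrud \cite{CQ} & CIP & $\ln\alpha+\ln\ln\alpha+O(1)$\\ \hline
Kolliopoulos \& Young \cite{KY} & covering/packing &
  $O(1+\ln(1+\alpha)/\eps^2)$\\ \hline
\cite{KY} with \cite{CHS} & covering/packing &
  $4\ln(1+\alpha)/\eps+O(1)$\\ \hline\hline
this paper & set cover and CIP & $\ln\alpha-\Omega(\ln\ln\ln\alpha)$\\ \hline
this paper & covering/packing &
  $(1+1/\eps)(\ln\alpha-\Omega(\ln\ln\ln\alpha))$\\ \hline
\end{tabular}
\caption{Approximation ratios in terms of the dilation $\alpha$. All algorithms
meet the covering and multiplicity constraints. In the covering/packing rows
the solution satisfies \eqref{eq:bicriteria}.}
\label{fig:results}
\end{figure}

Several ingredients come from earlier work. Pinning the large variables and
adding valid inequalities for the residual problem is the method of Carr et
al.\ \cite{CFLP} and of \cite{KY}. Repairing the constraints that randomized
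rounding leaves unsatisfied is the alteration method \cite{Srinivasan,CQ}. Our
analysis of the greedy algorithm starts from Chv\'atal's prices
\cite{Chvatal}. The principle that small codegrees allow unusually cheap covers
is that of the Frankl--R\"odl--Pippenger theorem \cite{FR,Kahn}. We do not use
that theorem, and we make no assumption on codegrees.

\medskip
Section~\ref{sec:sc} presents the algorithm for set cover.
Section~\ref{sec:cip} reduces the general problem to it and proves the lower
bound. Section~\ref{sec:open} lists what remains open.

\section{Rounding the LP relaxation of set cover}\label{sec:sc}

Let $\cS$ be a finite indexed family of subsets of a finite ground set $E$,
with weights $x_S\ge0$. In one {\em round} of sampling, each $S$ is selected
independently with probability $1-e^{-x_S}$. An element is {\em hit} if a
selected set contains it, and {\em missed} otherwise.

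If $x$ is a fractional cover, then after $T$ rounds a set of size $k$ has at
most $ke^{-T}$ uncovered elements in expectation. The usual analysis stops at
$T=\ln k$, when the remaining elements can be covered at cost $O(c^Tx)$. We
will stop earlier, when each set still has about $L$ uncovered elements, and
show that the greedy algorithm still finishes at cost $O(c^Tx)$. This saves
$\ln L$.

The reason is that the elements that are expensive for the greedy algorithm
form a set that meets each $S$ in few elements. The next lemma says that such a
set must be small, even if it is chosen after seeing the sample. All constants
hidden by $O(\cdot)$ are absolute.

\begin{lem}\label{lem:sparse}
There is a constant $L_0$ such that the following holds for all integers
$L\ge L_0$ and $T\ge\exp(L^{11})$. Suppose that
$\mu_u=\sum_{S\ni u}x_S\in[1/2,2]$ for every $u\in E$. Let $U$ be the set of
elements missed in all of $T$ independent rounds, and let
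$\nu=\E|U|=\sum_ue^{-T\mu_u}$. Let $X$ be any random set, on the same
probability space, such that always $X\subseteq U$ and $|X\cap S|\le L$ for all
$S\in\cS$. Then
\[
\E|X|=O\Bigl(\frac{\nu+\sum_Sx_S}{L}\Bigr).
\]
\end{lem}

Here is the idea. We spread weight over the $L^2$-tuples of surviving elements
that lie in a common set. The set $X$ contains at most a $1/L$ fraction of any
such tuple. So it is enough to show that most surviving elements carry their
fair share of the weight. This follows from a variance computation if elements
of the same tuple rarely occur together in a set. Pairs that often occur
together make the sizes of the sets fluctuate. The total fluctuation is
bounded, so at some time there are few such pairs, and we form the tuples at
that time.

\begin{proof}
Put $q=L^2$. For $Y\subseteq E$ let $N(Y)$ be the family of sets that meet $Y$,
and write $x(\mathcal N)=\sum_{S\in\mathcal N}x_S$. All of $Y$ is missed in a
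given round with probability $e^{-x(N(Y))}$. Let
$K(u,v)=\sum_{S\ni u,v}x_S$, so that $K(u,u)=\mu_u$. Let $\cF_t$ be the
$\sigma$-field generated by the first $t$ rounds.

\medskip\noindent{\em Step 1: peeling the crowded sets.}
We define sets $R_0^-\supseteq R_0\supseteq R_1^-\supseteq R_1\supseteq\cdots
\supseteq R_T$. At time $t$, give element $u$ the {\em mass}
$e^{-\mu_u(T-t)}$. Let $R_0^-=E$, and for $t\ge1$ let $R_t^-$ consist of the
elements of $R_{t-1}$ missed in round $t$. Obtain $R_t$ from $R_t^-$ by
{\em peeling}: while the remaining elements of some $S$ have total mass greater
than $q$, take the first such $S$ and delete all its remaining elements.

Let $z_t(u)$ be the mass of $u$ if $u\in R_t$, and $0$ otherwise. Define
$z^-_t(u)$ in the same way from $R_t^-$, and let $f_t(u)=z_t^-(u)-z_t(u)$. We
extend functions on elements to sets by summing. Then
\begin{equation}\label{eq:basic}
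\E[z_{t+1}^-(u)\mid\cF_t]=z_t(u),\qquad z_t(S)\le q,\qquad
z_{t+1}^-(S)\le e^2q\le 8q .
\end{equation}
Since $z_0^-(E)=\nu$ and $\mu_u\le2$, it follows that
\begin{equation}\label{eq:totals}
\E z_t(E)\le\nu,\qquad \E\sum_Sx_Sz_t(S)\le2\nu,\qquad
\sum_vK(u,v)z_t(v)=\sum_{S\ni u}x_Sz_t(S)\le2q .
\end{equation}
By \eqref{eq:basic}, the expected total mass removed by peeling is at most
$\nu$. Each peeling step removes mass greater than $q$ and at most $L$ elements
of $X$. Elements of $X$ are never hit, so
\begin{equation}\label{eq:peel}
\E|X\setminus R_T|\le L\nu/q=\nu/L .
\end{equation}
It remains to bound $\E|X\cap R_T|$.

\medskip\noindent{\em Step 2: choosing a time with few correlated pairs.}
Direct computation gives
\begin{equation}\label{eq:pair}
\E[z^-_{t+1}(u)z^-_{t+1}(v)\mid\cF_t]=e^{K(u,v)}z_t(u)z_t(v),
\end{equation}
also when $u=v$. Hence
$\Var(z^-_{t+1}(S)\mid\cF_t)\ge\sum_{u,v\in S}K(u,v)z_t(u)z_t(v)$. On the other
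hand, \eqref{eq:basic} gives $z_t^-(S)^2-z_t(S)^2\le16qf_t(S)$ for $t\ge1$, so
\begin{align*}
\sum_{t=0}^{T-1}\E\Var(z^-_{t+1}(S)\mid\cF_t)
&=\sum_{t=0}^{T-1}\E\bigl[z^-_{t+1}(S)^2-z_t(S)^2\bigr]\\
&\le q\,\E z_T(S)+16q\sum_{t=1}^T\E f_t(S)\ \le\ 16q\,z_0(S).
\end{align*}
Let $\pi_t(u,v)=K(u,v)\,\E[z_t(u)z_t(v)]$. Multiplying by $x_S$ and summing
over $S$, we get
\begin{equation}\label{eq:energy}
\sum_{t=0}^{T-1}\sum_{u,v}K(u,v)\pi_t(u,v)\le32q\nu .
\end{equation}

Put $D=\lceil\exp(L^3/4)\rceil$ and $J=L^8$, so that $D^{2J}\le T$. Consider
the $J$ values $s=D^{2i}$, $0\le i<J$. The windows
$I_s=\{t: s\le T-t<s+Ds\}$ are disjoint subsets of $\{0,\dots,T-1\}$. So for
one of these values the part of \eqref{eq:energy} with $t\in I_s$ is at most
$32q\nu/J$. Fix this $s$, and let
\[
t_0=T-s,\qquad \delta=1/(Ds).
\]
Suppose $K=K(u,v)>\delta$, and let $\ell=\lceil1/K\rceil\le Ds$. By
\eqref{eq:pair}, $\pi_{t+1}(u,v)\le e^K\pi_t(u,v)$. So
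$\pi_{t_0}(u,v)\le e\,\pi_t(u,v)$ for each of the $\ell$ times
$t_0-\ell<t\le t_0$, all of which lie in $I_s$. Averaging over them gives
$\pi_{t_0}(u,v)\le eK\sum_{t\in I_s}\pi_t(u,v)$. Therefore
\begin{equation}\label{eq:fewpairs}
\sum_{u,v:\,K(u,v)>\delta}\pi_{t_0}(u,v)=O(q\nu/J).
\end{equation}

\medskip\noindent{\em Step 3: the tuples.}
Write $z=z_{t_0}$. A {\em tuple} is a sequence $\tau=(S;u_1,\dots,u_q)$ with
$z(S)\ge1/L$, all $u_i\in S\cap R_{t_0}$, and $K(u_i,u_j)\le\delta$ for
$i\ne j$. The $u_i$ are distinct, because $K(u,u)\ge1/2>\delta$. For $t\ge t_0$
let $\tau_t=\{u_1,\dots,u_q\}\cap R_t$. Define
\[
w_{t_0}(\tau)=x_S\,z(S)^{1-q}\prod_{i=1}^qz(u_i),\qquad
w_{t+1}(\tau)=
\begin{cases}
e^{x(N(\tau_t))}\,w_t(\tau)&\text{if all of $\tau_t$ is missed in round $t+1$,}\\
0&\text{otherwise.}
\end{cases}
\]
Thus a tuple ignores what happens to a member after that member is peeled.
Each $w_t(\tau)$ is a martingale, and it does not depend on the order of the
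$u_i$. For $u\in R_t$ let
\[
V_t(u)=\frac1{z_t(u)}\sum_{\tau:\,u_1=u}w_t(\tau).
\]
Summing over $u_2,\dots,u_q$ shows that $V_{t_0}(u)\le\sum_{S\ni u}x_S=\mu_u$.
Since $\mu_u\ge1/2$,
\begin{equation}\label{eq:three}
\frac{|X\cap R_T|}2\le\sum_{u\in X\cap R_T}V_T(u)
+\sum_{u\in R_T}\bigl(\mu_u-V_{t_0}(u)\bigr)
+\sum_{u\in R_T}\bigl|V_T(u)-V_{t_0}(u)\bigr| .
\end{equation}
We bound the expectations of the three sums in turn. Note that $z_T(u)=1$ for
$u\in R_T$.

By symmetry in the $u_i$, the first sum equals
$\frac1q\sum_\tau w_T(\tau)\,|\tau_T\cap X|$, which is at most
$\frac Lq\sum_\tau w_T(\tau)$. We have
$\E\sum_\tau w_T(\tau)=\E\sum_\tau w_{t_0}(\tau)\le\E\sum_Sx_Sz(S)\le2\nu$. So
the first sum has expectation at most $2\nu/L$.

Since $z_t(u)$ is a supermartingale, the second sum has expectation at most
\[
\E\sum_{u\in R_{t_0}}z(u)\bigl(\mu_u-V_{t_0}(u)\bigr)
=\E\Bigl[\sum_Sx_Sz(S)-\sum_\tau w_{t_0}(\tau)\Bigr].
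\]
A set with $z(S)<1/L$ contributes at most $x_S/L$ to the bracket. Any other set
contributes $x_Sz(S)$ times the probability that, among $q$ independent draws
from $S$ with distribution $z(\cdot)/z(S)$, some two have $K>\delta$. By the
union bound, this contribution is at most
$q^2L\,x_S\sum_{u,v\in S:\,K(u,v)>\delta}z(u)z(v)$. By \eqref{eq:fewpairs}, the
second sum has expectation at most
\[
\sum_Sx_S/L+O(q^3L\nu/J)=O\Bigl(\bigl(\nu+\sum_Sx_S\bigr)/L\Bigr).
\]

\medskip\noindent{\em Step 4: the third sum.}
For $t\ge t_0$ let $Z_t(u)=z_t(u)+\sum_{t_0<t'\le t}f_{t'}(u)$. This is the
mass of $u$, frozen at the moment when $u$ is peeled. It equals $z_t(u)$ for
$u\in R_t$. Since $x(N(\tau_t))\le\sum_{u\in\tau_t}\mu_u$, induction on $t$
gives
\begin{equation}\label{eq:wbound}
w_t(\tau)\le x_SL^q\prod_{i=1}^qZ_t(u_i).
\end{equation}
We also need, for every integer $j\ge1$, the moment bound
\begin{equation}\label{eq:moment}
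\E[Z_t(S)^j\mid\cF_{t_0}]\le j!\,(8q)^{j-1}z(S).
\end{equation}
This is the classical energy inequality for bounded supermartingales, and the
proof is short. It is clear for $t=t_0$. For $t>t_0$ write
$Z_t(S)=g_{t_0+1}+\dots+g_t$, where $g_i=f_i(S)$ for $i<t$ and $g_t=z_t^-(S)$.
By \eqref{eq:basic}, $\E[g_i+\dots+g_t\mid\cF_i]=z_i^-(S)\le8q$. Now use
$Z_t(S)^j\le j!\sum_{i_1\le\dots\le i_j}g_{i_1}\cdots g_{i_j}$, and sum out
$i_j,\dots,i_2$ one at a time, each time conditioning on the $\sigma$-field of
the preceding index. The remaining sum over $i_1$ has conditional expectation
$z(S)$. This proves \eqref{eq:moment}.

Fix $t_0\le t<T$ and $u\in R_t$. Condition on $\cF_t$ and on the event that $u$
is missed in round $t+1$. For a tuple with $u_1=u$, let
$N_\tau=N(\tau_t)\setminus N(\{u\})$. Let $\xi_\tau=e^{x(N_\tau)}$ if no set of
$N_\tau$ is selected in round $t+1$, and $\xi_\tau=0$ otherwise. Put
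\[
V'(u)=\sum_{\tau:\,u_1=u}\frac{w_t(\tau)}{z_t(u)}\,\xi_\tau .
\]
Then $V'(u)=V_{t+1}(u)$ whenever $u\in R_{t+1}$. Each $\xi_\tau$ has mean $1$,
so $V'(u)$ has mean $V_t(u)$. Using $e^y-1\le ye^y$ and $x(N_\tau)\le2q$,
\[
\operatorname{Cov}(\xi_\tau,\xi_{\tau'})=e^{x(N_\tau\cap N_{\tau'})}-1
\le e^{2q}\sum_{v\in\tau_t\setminus\{u\}}\ \sum_{v'\in\tau'_t\setminus\{u\}}K(v,v').
\]
Apply \eqref{eq:wbound}. There are fewer than $q^2$ choices for the positions
of $v$ and $v'$ in their tuples. Summing freely over the other $q-2$ members of
each tuple shows that the variance $\sigma_t^2(u)$ of $V'(u)$ satisfies
\[
\sigma_t^2(u)\le q^2e^{2q}L^{2q}\sum_{S,S'\ni u}x_Sx_{S'}
\bigl(Z_t(S)Z_t(S')\bigr)^{q-2}
\sum_{\substack{v\in S,\ v'\in S'\\K(u,v)\le\delta,\ K(u,v')\le\delta}}
z_t(v)z_t(v')K(v,v').
\]
The right side is symmetric in $(S,v)$ and $(S',v')$. So, by the inequality of
the arithmetic and geometric means, we may replace $(Z_t(S)Z_t(S'))^{q-2}$ by
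$Z_t(S)^{2q-4}$. For fixed $v'$, the sum of $x_{S'}$ over $S'\ni u,v'$ is then
$K(u,v')\le\delta$. Next, the sum of $z_t(v')K(v,v')$ over $v'$ is at most $2q$
by \eqref{eq:totals}. Finally, the sum of $z_t(v)$ over $v\in S$ is at most
$Z_t(S)$. Multiplying by $z_t(u)$ and summing over $u$, we obtain
\[
\sum_{u\in R_t}z_t(u)\sigma_t^2(u)\le2q^3e^{2q}L^{2q}\,\delta\sum_Sx_SZ_t(S)^{2q-2}.
\]
By \eqref{eq:moment} and \eqref{eq:totals}, the expectation of the right side
is at most $e^{O(L^2\ln L)}\delta\nu$. For $L\ge L_0$ this is at most
$D\delta\nu/L^2=\nu/(sL^2)$.

Let $\Psi_t=\sum_{u\in R_t}z_t(u)(V_t(u)-V_{t_0}(u))^2$, so that
$\Psi_{t_0}=0$. An element $u\in R_t$ is missed with probability $e^{-\mu_u}$.
In that case $z_{t+1}(u)\le e^{\mu_u}z_t(u)$, and otherwise $z_{t+1}(u)=0$.
Hence
\[
\E[\Psi_{t+1}\mid\cF_t]\le\Psi_t+\sum_{u\in R_t}z_t(u)\sigma_t^2(u).
\]
Summing over the $s$ rounds gives $\E\Psi_T\le\nu/L^2$. By the Cauchy--Schwarz
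inequality, the third sum in \eqref{eq:three} has expectation at most
$(\E|R_T|\cdot\E\Psi_T)^{1/2}\le\nu/L$. Together with \eqref{eq:peel}, the
three bounds prove the lemma.
\end{proof}

\subsection{Finishing with the greedy algorithm}

Now let each set have a cost $c_S\ge0$, and let $x$ be a fractional cover, that
is, $\sum_{S\ni u}x_S\ge1$ for all $u$. The peeling and the tuples belong to
the analysis only. The algorithm is the following.

\algbox{
1.\ Choose each set $S$ independently with probability $\min\{1,Tx_S\}$.

2.\ While some element is uncovered, choose a set that minimizes its cost
divided by its number of uncovered elements.
}

\begin{lem}\label{lem:greedy}
For integers $L\ge L_0$ and $T\ge\exp(L^{11})$, the expected cost of the cover
is at most
\[
\sum_Sc_Sx_S\Bigl(T+O\Bigl(\frac{1+|S|e^{-T}}L\Bigr)\Bigr).
\]
\end{lem}

\begin{proof}
Step 1 costs at most $T\sum_Sc_Sx_S$ in expectation. Since
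$1-e^{-Tx_S}\le\min\{1,Tx_S\}$, we can couple it, independently for each set,
with $T$ rounds of sampling so that every set selected in some round is chosen
in Step 1. Let $U$ be the set of elements missed in all rounds. It contains all
elements left for Step 2, and $\Pr[u\in U]\le e^{-T}$ for each $u$.

Whenever Step 2 chooses a set, divide its cost equally among the newly covered
elements, and call each share the {\em price} of the element. For $\theta>0$
let $X_\theta\subseteq U$ be the set of elements of price at least $\theta$.
Step 2 costs $\int_0^\infty|X_\theta|\,d\theta$. Just before the first element
of $X_\theta\cap S$ is covered, $S$ has at least $|X_\theta\cap S|$ uncovered
elements. The greedy rule therefore gives
\begin{equation}\label{eq:price}
|X_\theta\cap S|\le c_S/\theta\qquad\text{for all }S .
\end{equation}

Fix $\theta$. Let $\cS_\theta=\{S:\theta\le c_S\le L\theta\}$, let $\mu_u$ be
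the total weight of the sets of $\cS_\theta$ containing $u$, and let
$E_\theta=\{u:\mu_u\ge1/2\}$. Then $|E_\theta|\le2\sum_{S\in\cS_\theta}x_S|S|$.

By \eqref{eq:price}, no set of cost less than $\theta$ meets $X_\theta$. So each
element of $X_\theta\setminus E_\theta$ lies in sets of cost greater than
$L\theta$ whose total weight is at least $1/2$. Hence
\begin{equation}\label{eq:expensive}
\E|X_\theta\setminus E_\theta|\le2\sum_{S:\,c_S>L\theta}x_S|S|e^{-T}.
\end{equation}

The expected number of elements of $U$ with $\mu_u>2$ is at most
$|E_\theta|e^{-2T}\le|E_\theta|e^{-T}/L$. For the rest of $E_\theta$, condition
on all random choices for the sets outside $\cS_\theta$. Let $E'$ consist of
the elements with $\mu_u\in[1/2,2]$ that those sets miss in all rounds. Apply
Lemma~\ref{lem:sparse} to the family $(S\cap E')_{S\in\cS_\theta}$ and to
$X=X_\theta\cap E'$. Its hypothesis holds by \eqref{eq:price}. The quantity
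$\nu$ in the lemma is the conditional expectation of $|U\cap E'|$, so its mean
is at most $|E_\theta|e^{-T}$. Thus
\begin{equation}\label{eq:middle}
\E|X_\theta\cap E_\theta|=O(1/L)\sum_{S\in\cS_\theta}x_S\bigl(1+|S|e^{-T}\bigr).
\end{equation}
A set $S$ appears in \eqref{eq:expensive} only for $\theta<c_S/L$, and in
\eqref{eq:middle} only for $\theta\le c_S$. Integrating over $\theta$ proves
the lemma.
\end{proof}

\begin{thm}[first main result]\label{thm:sc}
Given a set cover instance with sets of size at most $\alpha$ and a fractional
cover $x$, one can compute in randomized polynomial time a cover of expected
cost at most $\rho(\alpha)\,c^Tx$. In particular, the standard LP relaxation
has integrality gap at most $\rho(\alpha)$.
\end{thm}

\begin{proof}
We may assume that $\alpha$ exceeds any given constant, because $\alpha$ is only
an upper bound and $C$ is large. Take
$L=\lfloor(\ln(\frac12\ln\alpha))^{1/11}\rfloor$ and
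$T=\lceil\ln(\alpha/L)\rceil$. Then $T\ge\frac12\ln\alpha\ge\exp(L^{11})$ and
$|S|e^{-T}\le L$. By Lemma~\ref{lem:greedy} the ratio is at most
$T+O(1)=\ln\alpha-\frac1{11}\ln\ln\ln\alpha+O(1)$.
\end{proof}

\section{Meeting the multiplicity and packing constraints}\label{sec:cip}

The term $\ln\ln\alpha$ in the earlier bounds for CIP has a simple source.
Consider a constraint with right side $1$ in which all coefficients are just
below $1$. Both this constraint and its Knapsack Cover (KC) inequalities
\cite{CFLP} allow a fractional solution with many small coordinates whose sum
is about $1$. After scaling by $t$, randomized rounding fails unless it picks
two variables. It therefore fails with probability about $te^{-t}$, rather than
$e^{-t}$.

We add valid inequalities that exclude such solutions. With them, a constraint
fails with probability $O(e^{-t})$. Moreover, a failed constraint almost always
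behaves like an element of a set cover instance: the variables that would
satisfy it single-handedly have total value almost $1$. This lets us finish
with Lemma~\ref{lem:greedy}.

\subsection{The valid inequalities}

For $0<\delta\le1/2$ and $s\ge0$, define
\[
\varphi_\delta(s)=
\begin{cases}
1&\text{if }s>1-\delta,\\
\min\{s,\delta\}/(2\delta)&\text{otherwise.}
\end{cases}
\]
A {\em pinning} is an integer vector $p$ with $0\le p\le d$. Call $j$
{\em free} if $p_j=0$, and let $G=\{j:0<p_j<d_j\}$. Call row $i$ {\em open} if
its residual requirement $a_i^p=a_i-(Ap)_i$ is positive. For an open row and a
free $j$, let $s_{ij}=A_{ij}/a_i^p$. The inequalities we use are
\begin{equation}\label{eq:valid}
\sum_{j\text{ free}}\varphi_\delta(s_{ij})\,x_j
+\frac{\sum_{j\in G}A_{ij}x_j}{\sum_{j\in G}A_{ij}p_j}\ \ge\ 1,
\end{equation}
for $\delta$ in the set
$\Delta_i=\{1/2\}\cup\{1-s_{ij}: j\text{ free},\ 1/2<s_{ij}<1\}$. The fraction
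is omitted when its denominator is zero.

\begin{lem}\label{lem:valid}
Every integer $x$ with $Ax\ge a$ and $0\le x\le d$ satisfies \eqref{eq:valid}
for every pinning, every open row and every $\delta\in(0,1/2]$.
\end{lem}

\begin{proof}
If the fraction is at least $1$, there is nothing to prove. Otherwise the
non-free variables contribute at most $(Ap)_i$ to row $i$. So the multiset that
has $x_j$ copies of $s_{ij}$, for each free $j$, has sum at least $1$. We show
that its $\varphi_\delta$-values also sum to at least $1$.

This is clear if some member exceeds $1-\delta$, so assume that none does. A
member greater than $1/2$ then has value $1/2$, so two such members suffice. If
there is exactly one, the others sum to at least $\delta$, and their values sum
to at least $1/2$. If there is none, use $\varphi_\delta(s)\ge s$ for
$s\le1/2$.
\end{proof}

Fix a rational $\eps>0$ and an integer $t\ge4$, and put $\kappa=1+1/\eps$. With
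a vector $0\le\x\le d$ we associate the pinning $p(\x)$ given by
\[
p_j=
\begin{cases}
0&\text{if }\kappa\x_j\le1/t,\\
\min\{d_j,\lceil(1+\eps)\x_j\rceil\}&\text{otherwise.}
\end{cases}
\]
In analogy with \cite{CFLP,KY}, call $\x$ a {\em relaxed solution} if
$0\le\x\le d$, $B\x\le b$, $c^T\x\le\opt$, and $\x$ satisfies \eqref{eq:valid}
for the pinning $p(\x)$, all open rows $i$ and all $\delta\in\Delta_i$.

\begin{lem}\label{lem:ellipsoid}
A relaxed solution can be computed in polynomial time.
\end{lem}

This is a routine use of the ellipsoid method, and the proof is in the
appendix. For $j\in G$ we have $p_j\ge(1+\eps)\x_j$. So at a relaxed solution
the fraction in \eqref{eq:valid} is at most $1/(1+\eps)=1-1/\kappa$. Setting
$y_j=\kappa\x_j$ for free $j$, we get
\begin{equation}\label{eq:y}
0\le y_j\le1/t,\qquad
\sum_{j\text{ free}}\varphi_\delta(s_{ij})\,y_j\ge1
\quad\text{for all open $i$ and all $\delta\in\Delta_i$.}
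\end{equation}

\subsection{Rounding a single constraint}

Fix an open row $i$. Call the free variables {\em items}, and say that item $j$
has {\em size} $s_j=s_{ij}$ and {\em weight} $y_j$. Choose each item
independently with probability $ty_j$. The row {\em fails} if the chosen items
have total size less than $1$. In that case an unchosen item {\em completes}
the row if adding it alone brings the total to at least $1$. Let $h_i$ be the
total weight of the items that complete the row.

\begin{lem}\label{lem:row}
Assume \eqref{eq:y}. Then:
\begin{enumerate}
\item The row fails with probability at most $15e^{-t}$.
\item For $1/t\le\gamma<1/2$, the probability that the row fails and
$h_i<1-2\gamma$ is $O(te^{-t-\gamma t/2})$.
\item One can find in polynomial time a set of items of total size at least $1$
and cost at most $4\sum_{j:\,s_j>0}c_jy_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Call an item {\em big} if $s_j>1/2$, and {\em small} otherwise. Let $Q$ be the
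total weight of the big items, and $Q_\delta$ that of the big items with
$s_j\le1-\delta$. Let $\sigma_\delta=\sum_{j\text{ small}}\varphi_\delta(s_j)y_j$.
Then \eqref{eq:y} says that
\[
\sigma_\delta\ge1-Q+Q_\delta/2\qquad(\delta\in\Delta_i).
\]
Let $Y$ be the total size of the chosen small items. It is independent of the
choice of big items. Let $Y_\delta$ be the sum of $2\varphi_\delta(s_j)\in[0,1]$
over the chosen small items. Then $Y_\delta\le Y/\delta$. For $\lambda>1$ we
have $1-\lambda^{-v}\ge(1-1/\lambda)v$ on $[0,1]$, and hence
$\E\lambda^{-Y_\delta}\le\exp(-2(1-1/\lambda)t\sigma_\delta)$. Markov's
inequality, with $\lambda=2$, $2$ and $4$ respectively, gives
\begin{equation}\label{eq:tails}
\Pr[Y<\delta]\le2e^{-t(1-Q+Q_\delta/2)},\quad
\Pr[Y<1]\le4e^{-t(1-Q)},\quad
\Pr[Y<1]\le16e^{-3t(1-Q)/2},
\end{equation}
where $\delta\in\Delta_i$ in the first bound, and the other two use $Y_{1/2}$.
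No big item is chosen with probability at most $e^{-tQ}$. A given big item $j$
is the only one chosen with probability at most
$ty_je^{-t(Q-y_j)}\le e\,ty_je^{-tQ}$. If two big items are chosen, the row
does not fail.

\smallskip
(1) By \eqref{eq:tails}, the failure probability is at most
\[
4e^{-t}+2e\cdot e^{-t}\sum_{j:\,1/2<s_j<1}ty_j\exp(-tQ_{1-s_j}/2).
\]
List the items in this sum by increasing size. Then $Q_{1-s_j}$ is at least the
total weight of the items up to and including $j$. So the sum is at most
$\int_0^\infty te^{-tv/2}\,dv=2$, and the claim follows from $4+4e<15$.

\smallskip
(2) Suppose first that $Q\le1-\gamma$. Failure requires that $Y<1$ and that at
most one big item is chosen. This has probability at most
\[
(1+et)e^{-tQ}\cdot16e^{-3t(1-Q)/2}\le16(1+et)e^{-t-\gamma t/2}.
\]
Now suppose that $Q>1-\gamma$. If the row fails with one big item chosen, then
every other big item completes it, so $h_i\ge Q-1/t>1-2\gamma$. If it fails
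with no big item chosen, then every big item with $1-s_j\le Y$ completes it. So
$h_i<1-2\gamma$ implies that the big items with $1-s_j>Y$ have weight more than
$\gamma$. Then $Y<\delta$ for some $\delta\in\Delta_i$ with $Q_\delta>\gamma$,
and therefore also for the largest such $\delta$, which is not random. By
\eqref{eq:tails}, the probability that this happens with no big item chosen is
at most $e^{-tQ}\cdot2e^{-t(1-Q+\gamma/2)}=2e^{-t-\gamma t/2}$.

\smallskip
(3) Ignore the items of size zero, and let $s'_j=\min\{s_j,1\}$. Since
$\varphi_{1/2}(s_j)\le2s_j'$ and $t\ge4$, the vector $4y$ is feasible for the
fractional knapsack problem
$\min\{c^Tv:\sum_js'_jv_j\ge2,\ 0\le v\le1\}$. An optimal solution of that
problem takes the items in increasing order of $c_j/s'_j$. The shortest prefix
of this order with $\sum s'_j\ge1$ has $\sum s'_j<2$, so the optimal solution
contains all of it. This prefix is the required set.
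\end{proof}

\subsection{The algorithm}

As before, we may assume that $\alpha$ exceeds a sufficiently large constant.
Set
\[
T=\lceil(\ln\alpha)^{1/3}\rceil,\qquad
L=\lfloor(\ln T)^{1/11}\rfloor,\qquad
t=\lceil\ln(\alpha/L)\rceil-T,\qquad \gamma=1/T .
\]
Then $L\ge L_0$, $T\ge\exp(L^{11})$, $t\ge\frac12\ln\alpha$ and
$1/t\le\gamma\le1/4$. The algorithm accepts any rational $\eps\in(0,t/2]$.

\algbox{
1.\ Compute a relaxed solution $\x$. Let $p=p(\x)$, and let $y_j=\kappa\x_j$
for free $j$.

2.\ Choose each free $j$ independently with probability $ty_j$.

3.\ Form a set cover instance. Its elements are the failed rows with
$h_i\ge1-2\gamma$. Each unchosen free $j$ gives a set $S_j$ of cost $c_j$,
consisting of the elements that $j$ completes. Run the algorithm of
Lemma~\ref{lem:greedy} with the fractional cover $y/(1-2\gamma)$, and choose
the variables that it returns.

4.\ For each failed row with $h_i<1-2\gamma$, choose the items given by
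Lemma~\ref{lem:row}(3).

5.\ Return $\hx$, where $\hx_j=1$ if $j$ was chosen at least once, and
$\hx_j=p_j$ otherwise.
}

\begin{thm}[second main result]\label{thm:main}
Given a covering/packing program of dilation at most $\alpha$ and a rational
$\eps\in(0,1]$, the algorithm above runs in polynomial time and returns
$\hx\in\mathbb{Z}_+^n$ such that
\begin{enumerate}
\item $\E[c^T\hx]\le(1+1/\eps)\,\rho(\alpha)\,\opt$,
\item $A\hx\ge a$,
\item $\hx\le d$, and
\item $B\hx\le(1+\eps)b+\beta$.
\end{enumerate}
For CIP, the algorithm with $\eps=t/2$ returns a feasible solution of expected
cost at most $\rho(\alpha)\,\opt$.
\end{thm}

\begin{proof}
Rows that are not open are satisfied by $p$. Each open row is satisfied in Step
2, 3 or 4. This gives property 2. Every free variable ends with value at most
$1\le d_j$, and every other variable has value
$p_j\le\min\{d_j,(1+\eps)\x_j+1\}$. Since $B\x\le b$, properties 3 and 4
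follow.

We now bound the cost, for any $\eps\le t/2$. If $j$ is not free, then
$1<\kappa t\x_j$ and $2(1+\eps)=2\eps\kappa\le\kappa t$. So
$p_j\le\max\{1,2(1+\eps)\x_j\}\le\kappa t\x_j$. A free $j$ is chosen in Step 2
with probability $\kappa t\x_j$. Steps 1 and 2 together therefore cost at most
$t\kappa\,c^T\x$ in expectation.

Each variable appears in at most $\alpha$ rows. By Lemma~\ref{lem:row}(1),
$\E|S_j|\le15\alpha e^{-t}\le15Le^T$, where we take $S_j$ to be empty if $j$
was chosen in Step 2. The bound in Lemma~\ref{lem:greedy} is linear in the
sizes of the sets. So the expected cost of Step 3 is at most
\[
\frac{T+O(1)}{1-2/T}\,\kappa\,c^T\x=(T+O(1))\,\kappa\,c^T\x .
\]

By parts (2) and (3) of Lemma~\ref{lem:row}, the expected cost of Step 4 is
\[
O\bigl(\alpha te^{-t-\gamma t/2}\bigr)\,\kappa\,c^T\x
=O\bigl(Lte^{T-t/(2T)}\bigr)\,\kappa\,c^T\x=O(1)\,\kappa\,c^T\x,
\]
because $t/(2T)=\Omega((\ln\alpha)^{2/3})$ while
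$T+\ln(Lt)=O((\ln\alpha)^{1/3})$.

Since $c^T\x\le\opt$, the approximation ratio is at most
\[
\kappa\,(t+T+O(1))=\kappa\bigl(\ln\alpha-\ln L+O(1)\bigr)
=\kappa\bigl(\ln\alpha-\tfrac1{11}\ln\ln\ln\alpha+O(1)\bigr).
\]
This is property 1. For $\eps=t/2$ we have $\kappa=1+O(1/\ln\alpha)$, so the
factor $\kappa$ changes only the additive constant.
\end{proof}

\begin{remark}\label{rem:explicit}
For any $\alpha\ge1$, take $t=\lceil\ln(60\alpha)\rceil\ge5$, omit Step 3, and
apply Step 4 to every failed row. By parts (1) and (3) of Lemma~\ref{lem:row},
the ratio is at most $\kappa(t+60\alpha e^{-t})$. Here
$t+60\alpha e^{-t}\le\ln(60\alpha)+1+1/e<\ln\alpha+5.5$. This gives the ratio
$(1+1/\eps)(\ln\alpha+6)$ for \eqref{eq:bicriteria}. With $\eps=t/2$ it gives
the ratio $\ln\alpha+8$ for CIP.
\end{remark}

\subsection{On the necessity of the factor $1/\eps$}

One might hope that a stronger relaxation would give a ratio such as
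$O(\ln\alpha+1/\eps)$. It would not. We use two known gap results.
\begin{itemize}
\item For every integer $f\ge3$ and every $\eta>0$, it is NP-hard to tell
whether an $f$-uniform hypergraph has a vertex cover of a given size $\theta$,
or none of size at most $(f-1-\eta)\theta$ \cite{DGKR}.
\item For every sufficiently large $\alpha$, it is NP-hard to tell whether a
unit-cost set cover instance with sets of size at most $\alpha$ has a cover of
a given size $\theta'$, or none of size at most
$(\ln\alpha-O(\ln\ln\alpha))\theta'$ \cite{Trevisan}.
\end{itemize}

\begin{thm}\label{thm:hard}
Fix $\eps\in(0,1/2)$ and $\eta>0$, and let $\alpha$ be a sufficiently large
constant. Unless {\rm P${}={}$NP}, no polynomial-time algorithm finds, for
every covering/packing program of dilation at most $\alpha$, an integer
solution of \eqref{eq:bicriteria} of cost at most
$(1/\eps-1-\eta)\ln\alpha\cdot\opt$. The same holds for randomized algorithms
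and expected cost unless {\rm NP${}\subseteq{}$BPP}.
\end{thm}

\begin{proof}
Let $f=\lceil1/\eps\rceil\ge3$. Since $\eps(f-1)<1$, there is a positive
integer $M$ with $(1+\eps)(f-1)M+f<fM$. Take an $f$-uniform hypergraph with
minimum vertex cover size $\tau_1$. Take a unit-cost set cover instance
$(E,\cS)$ with sets of size at most $\alpha$ and optimum $\tau_2$.

For each vertex $v$, introduce variables $x_{v,S}\le1$ of cost $1$ for
$S\in\cS$, and variables $y_{v,u}\le M$ of cost $0$ for $u\in E$. Impose the
constraints
\begin{align*}
y_{v,u}+M\sum_{S\ni u}x_{v,S}&\ge M
 &&\text{for all $v$ and $u$},\\
y_{v_1,u_1}+\dots+y_{v_f,u_f}&\le(f-1)M
 &&\text{for all edges $\{v_1,\dots,v_f\}$ and all $u_1,\dots,u_f\in E$}.
\end{align*}
This program has polynomial size and dilation at most $\alpha$, and all its
$\beta_i$ equal $f$.

For each $v$ in a minimum vertex cover, choose an optimal set cover and set all
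$y_{v,u}=0$. For the other vertices set all $y_{v,u}=M$. This shows that
$\opt\le\tau_1\tau_2$. Conversely, take any integer solution of
\eqref{eq:bicriteria}, and call $v$ {\em covered} if the sets with $x_{v,S}=1$
cover $E$. A vertex that is not covered has $y_{v,u}=M$ for some $u$. By the
choice of $M$, no edge consists only of such vertices. So the covered vertices
form a vertex cover, and the solution costs at least $\tau_1\tau_2$.

Apply both gap reductions to the same instance of SAT, the first with $\eta/3$
in place of $\eta$. The two gaps multiply. For large $\alpha$, the resulting
gap in $\tau_1\tau_2$ is at least
$(f-1-\eta/2)\ln\alpha\ge(1/\eps-1-\eta/2)\ln\alpha$. An algorithm as in the
statement would therefore decide SAT. In the randomized case, use Markov's
inequality and repeat the algorithm a constant number of times.
\end{proof}

\section{Open questions}\label{sec:open}

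For set cover and for CIP, the best achievable ratio now lies between
$\ln\alpha-O(\ln\ln\alpha)$ and $\ln\alpha-\Omega(\ln\ln\ln\alpha)$. We have
not closed this gap. Which end is correct, and is the answer the same for the
integrality gap? We have not tried to optimize the constant $1/11$. Does CIP
admit the ratio $H(\alpha)+\eta$ for every $\eta>0$ and {\em every} $\alpha$,
rather than only for large $\alpha$? Can Theorem~\ref{thm:sc} be derandomized?

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:ellipsoid}]
Scale $c$ to be integral. For an integer $\theta$, let $P_\theta$ be the
polytope defined by $0\le x\le d$, $Bx\le b$, $c^Tx\le\theta$, and the
inequalities \eqref{eq:valid} for all pinnings, all open rows and all
$\delta\in\Delta_i$. Each of these inequalities has polynomial encoding length.
By Lemma~\ref{lem:valid}, $P_\theta$ is non-empty whenever $\theta\ge\opt$.

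Given a separation oracle for such a polytope, the ellipsoid method finds a
point in it or certifies that it is empty, in polynomial time \cite{GLS}. We
run the method with the following test in place of the oracle. On a query $x$,
first check $0\le x\le d$, $Bx\le b$ and $c^Tx\le\theta$. Then check the
polynomially many inequalities \eqref{eq:valid} that belong to the pinning
$p(x)$. If some inequality is violated, return it. If none is, stop and
{\em accept} $x$.

Until it accepts, the test is a correct separation oracle, and it accepts every
point of $P_\theta$. So in polynomial time we either obtain an accepted point
or learn that $P_\theta$ is empty. The first outcome occurs for $\theta=c^Td$,
and the second for $\theta=-1$. Binary search finds a $\theta$ for which some
$\x$ is accepted while $P_{\theta-1}$ is empty. Then $\theta-1<\opt$. Since
$\opt$ is an integer, $c^T\x\le\theta\le\opt$, so $\x$ is a relaxed solution.
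\end{proof}

\end{document}
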